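# Harmonic morphisms and the gonality of hypercubes, rook graphs and grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use isoperimetry and burning to bound the gonality of a graph from below. We prove the conjecture of van Dobben de Bruyn and Gijswijt that the k-dimensional cube has gonality 2^{k−1}, and Speeter's conjecture on the gonality of rook graphs of every dimension. Both follow from a lower bound valid for all Cartesian products of simple graphs, which is exact for all products of trees, cycles and complete multipartite graphs. We also prove that planar graphs of genus g have gonality at most g/2 + O(√g), which is Baker's conjectured bound up to a lower-order term.

## 1. Introduction

Graphs are finite, connected and loopless unless stated otherwise. For f : V(G) → ℤ, put

$$\Delta f(x)=\sum_{xy\in E(G)}(f(x)-f(y)).$$

Two divisors are *equivalent* if they differ by some Δf. A divisor *covers* a vertex q if it is equivalent to an effective divisor containing q. The *gonality* gon(G) is the least degree of a divisor that covers every vertex. We write λ(G) for the edge-connectivity and ∂B for the set of edges with exactly one end in B.

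Baker and Norine [BN] showed that harmonic morphisms behave like holomorphic maps: pullback preserves equivalence and multiplies degrees by the degree of the morphism. The projections of a Cartesian product G₁□⋯□G_k are harmonic. So if G_i has n_i vertices and N = n₁⋯n_k, pullback gives

$$\operatorname{gon}(G_1\square\cdots\square G_k)\le N\min_i \frac{\operatorname{gon}(G_i)}{n_i}.\tag{1}$$

Aidun and Morrison [AM] proved this bound, showed that it can be strict, and asked when equality holds. Two cases were conjectured explicitly.

- **Hypercube conjecture** (van Dobben de Bruyn and Gijswijt [DG], 2014). The cube Q_k has gonality 2^{k−1}.
- **Rook graph conjecture** (Speeter [S, Conjecture 6.1]). For 2 ≤ n₁ ≤ ⋯ ≤ n_k, the graph K_{n₁}□⋯□K_{n_k} has gonality (n₁−1)n₂⋯n_k. This is the graph analogue of Lazarsfeld's gonality bound for complete intersection curves.

**Previous results.** The hypercube conjecture was known for k ≤ 5, by Cenek et al. [C+]. The standard lower bounds go no further. Treewidth has order only 2^k/√k (see [DG]), and the stronger scramble number of [HJJS] is less than 2^{k−1} for all k ≥ 6 [C+].

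The rook graph conjecture was known for k = 2, and for k = 3 with n₁ = 2 [S]. It was also known for divisors with at most one chip on each vertex [DEM]. Equality in (1) was known for products of two trees [AM], for two-dimensional prisms and tori [HJJS], and for further products under conditions on the sizes and connectivities of the factors [E+].

Our main result allows any number of factors, of any sizes.

**Theorem 1.** *Let G₁,…,G_k be simple graphs with n_i ≥ 2 vertices. Let G be their Cartesian product and N = n₁⋯n_k. Then*

$$\operatorname{gon}(G)\ge N\min_i\frac{\lambda(G_i)}{n_i}.$$

*The same lower bound holds for every subdivision of G, and for every metric graph with underlying graph G. Equality holds for G if the minimum is attained by a factor with gon(G_i) = λ(G_i).*

Trees, cycles and complete multipartite graphs all satisfy gon = λ [E+, Example 2.10]. Theorem 1 therefore gives the gonality of every product of such graphs.

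**Corollary 2.** *Both conjectures are true. Moreover, if the factors have n₁ ≤ ⋯ ≤ n_k vertices, then a product of trees (in particular a grid) has gonality n₁⋯n_{k−1}, and a product of cycles has gonality 2n₁⋯n_{k−1}.*

The proof uses the same projections as (1). Perfect matchings let us compare the densities of a vertex set in neighbouring fibres, and this carries a lower bound from the fibres to the whole graph.

We also prove a general upper bound. Baker [B] conjectured that gon(G) ≤ ⌊(g+3)/2⌋, where g = |E| − |V| + 1 is the genus. This holds for metric graphs [B], but the gonality of a finite graph can exceed its metric gonality [DSW]. For finite graphs the conjecture is known for g ≤ 5 [AR] and for special families such as products [AM]; see [M] for its current status. I know of no earlier bound cg + O(1) with c < 1 for all planar graphs.

**Theorem 3.** *If G has genus g and is a subdivision of a multigraph (loops allowed) of pathwidth p, then*

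$$\operatorname{gon}(G)\le\left\lfloor \frac{g+3+3p}{2}\right\rfloor .$$

*Consequently, graphs of genus g ≥ 2 with no K_t minor satisfy gon(G) ≤ g/2 + O_t(√g).*

The coefficient 1/2 is optimal, as chains of loops show [CDPR]. Theorem 3 does not settle Baker's conjecture. Its proof, in Section 6, is independent of Sections 2–5.

## 2. Towers of harmonic morphisms

A morphism φ : G → F sends vertices to vertices, and sends each edge either to an edge or to a vertex, compatibly with incidence. Edges of the first kind are *horizontal*. The morphism is *harmonic* [BN] if, for each vertex x, every edge at φ(x) has the same number m_φ(x) of preimages at x.

Suppose that m_φ(x) = 1 for all x. Write H_j for the subgraph induced on the fibre over j ∈ V(F). The edges over an edge ij of F form a perfect matching between H_i and H_j, and every fibre has s = deg φ vertices.

**Definition.** Fix 0 < ρ < 1. The one-vertex graph is a *ρ-tower*. Recursively, G is a ρ-tower if it has a harmonic morphism φ : G → F with m_φ ≡ 1 such that

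- F is simple, has n ≥ 2 vertices, and satisfies λ(F) ≥ ρn;
- every fibre H_j is a ρ-tower.

The fibres need not be isomorphic, and the matchings are arbitrary.

**Theorem 4.** *If G is a ρ-tower with N vertices, then every subdivision of G, including G itself, has gonality at least ρN.*

*Proof of Theorem 1 from Theorem 4.* Put ρ = min λ(G_i)/n_i. This is less than 1 because the factors are simple. Projecting to one factor at a time shows that the product is a ρ-tower, which gives the bound for subdivisions.

For every metric graph Γ with underlying graph G, some subdivision G′ of G satisfies gon(G′) ≤ gon(Γ) [DG]. This gives the metric statement. The equality statement follows from (1). ∎

Theorem 4 also applies to twisted cubes, built by repeatedly joining two twisted cubes of equal dimension along an arbitrary perfect matching. In dimension k they all have gonality 2^{k−1}.

**Notation for Sections 3 and 4.** Put

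$$C=\max\Big\{4,\frac1{1-\rho}\Big\},\qquad \psi(t)=\min\{1,\;Ct,\;C(1-t)\}\quad(0\le t\le1).$$

Let φ : G → F be as in the definition, so that N = ns. For B ⊆ V(G), put

$$B_j=B\cap V(H_j),\quad b_j=|B_j|/s,\quad b=|B|/N,\quad m=\min_j b_j,\quad M=\max_j b_j.$$

Thus b is the mean of the b_j. Write x⁺ = max(x,0). Because of the perfect matchings,

$$\text{for }ij\in E(F),\text{ at least }s(b_i-b_j)^+\text{ edges join }B_i\text{ to }V(H_j)\setminus B_j.\tag{2}$$

For m < t < M, the set {j : b_j > t} has at least λ(F) boundary edges in F. Integrating over t gives

$$\sum_{ij\in E(F)}|b_i-b_j|\ \ge\ \rho n(M-m).\tag{3}$$

## 3. An isoperimetric inequality

For grids with equal sides, the next lemma follows from the inequality of Bollobás and Leader [BL].

**Lemma 5.** *In a ρ-tower with N vertices, every vertex set B satisfies |∂B| ≥ ρNψ(b). In particular, if |∂B| < ρN, then b < 1/C or b > 1 − 1/C.*

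*Proof.* We use induction on the tower, the one-vertex case being trivial. By (2),

$$|\partial B|\ \ge\ \sum_j|\partial_{H_j}B_j|+s\sum_{ij\in E(F)}|b_i-b_j|.\tag{4}$$

*Case ρ ≤ 3/4.* Here C = 4. By (3), (4) and induction, it suffices to prove

$$\frac1n\sum_j\psi(b_j)+(M-m)\ \ge\ \psi(b).$$

We may assume m < M. Let L be the affine function that agrees with ψ at m and M. By concavity, the mean of the ψ(b_j) is at least L(b). So it suffices to show that ψ − L ≤ M − m on [m,M].

The function ψ − L is piecewise linear and vanishes at both endpoints. We therefore need only check the breakpoints 1/4 and 3/4 when they lie in (m,M). By symmetry we check 1/4.

Put x = 1/4 − m ∈ (0,1/4] and y = M − 1/4 ∈ (0,3/4]. Then 1 − ψ(m) = 4x and 1 − ψ(M) = (4y−2)⁺, so

$$(\psi-L)(1/4)=\frac{4xy+x(4y-2)^+}{x+y}.$$

This is at most x + y exactly when (y−x)² ≥ x(4y−2)⁺. That is clear for y ≤ 1/2. For y > 1/2,

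$$(y-x)^2-x(4y-2)\ \ge\ (y-\tfrac14)^2-\tfrac14(4y-2)=(y-\tfrac34)^2\ge0.$$

*Case ρ > 3/4.* Here ρ = 1 − 1/C. We prove by induction that

$$|\partial B|\ge CNb(1-b).\tag{5}$$

The minimum degree of F is at least ρn. Hence the complement of the simple graph F has maximum degree at most n/C − 1, and in particular n ≥ C.

Put σ = Σ_j(b_j−b)². The sum of (b_i−b_j)² over all unordered pairs is nσ. Since (b_i−b_j)² ≤ 2(b_i−b)² + 2(b_j−b)², the non-edges contribute at most 2(n/C−1)σ. Therefore

$$\sum_{ij\in E(F)}|b_i-b_j|\ \ge\sum_{ij\in E(F)}(b_i-b_j)^2\ \ge\ \big(n(1-2/C)+2\big)\sigma\ \ge\ C\sigma .$$

Now (4) and induction give

$$|\partial B|\ge Cs\Big(\sum_j b_j(1-b_j)+\sigma\Big)=CNb(1-b),$$

which proves (5).

It remains to check that Cb(1−b) ≥ ρψ(b). If b ≤ 1/C, this holds because 1 − b ≥ ρ. If 1/C ≤ b ≤ 1/2, then Cb(1−b) ≥ 1 − 1/C = ρ. The case b ≥ 1/2 is symmetric. ∎

## 4. A vertex that burns most of the graph

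A *configuration* on G is a pair (D,X), where D is an effective divisor and X ⊆ E(G). Its *weight* is deg D + |X|. The set X will record the edges that carry an interior chip after subdivision.

Call B ⊆ V(G) *closed* if every vertex x ∉ B is joined to B by at most D(x) edges outside X. These are the sets at which Dhar's burning process [Dh] can stop. If B is closed, then |∂B| is at most the weight.

Starting the fire in a fibre with few chips is an idea used for rook graphs in [AM]. Here we ask only that most of the graph burn, and this weaker conclusion can be carried through an induction.

**Lemma 6.** *Let G be a ρ-tower with N vertices, and let (D,X) have weight less than ρN. Then there is a vertex q with D(q) = 0 such that every closed set containing q has more than N/2 vertices.*

*Proof.* If N = 1, then D = 0 and the claim is clear. Otherwise take φ : G → F as in the definition.

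Let sw_j be the weight of the configuration restricted to H_j, and choose j₀ minimizing w_j. Then w_{j₀} < ρ. Let q ∈ V(H_{j₀}) be the vertex given by induction.

Suppose that a closed set B contains q and has b ≤ 1/2. Since |∂B| < ρN, Lemma 5 gives

$$b<1/C\le 1/4.\tag{6}$$

The set B_{j₀} is closed for the restricted configuration, so b_{j₀} > 1/2. Lemma 5 in H_{j₀} gives ρψ(b_{j₀}) ≤ w_{j₀} < ρ. Hence ψ(b_{j₀}) = C(1−b_{j₀}) < 1.

Put u = 1 − M, so that u ≤ 1 − b_{j₀}. By the choice of j₀,

$$Cu<1,\qquad w_j\ge\rho Cu\quad\text{for all }j.$$

Assign each edge of ∂B to the fibre containing its end outside B. Let x_j be the number of horizontal edges of X ∩ ∂B assigned to H_j, and put d_j = w_j + x_j/s. No part of the weight is counted twice, so

$$\sum_j d_j<\rho n.\tag{7}$$

Since B is closed, at most sd_j edges are assigned to H_j. We count the non-horizontal ones by Lemma 5 and the horizontal ones by (2). Together with d_j ≥ w_j, this gives

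$$d_j\ \ge\ \rho\psi(b_j)+\sum_{i\sim j}(b_i-b_j)^+,\qquad d_j\ \ge\ \rho Cu.\tag{8}$$

We show that (6) and (8) contradict (7).

*Case m ≥ u.* By (6), at least n/2 indices have b_j ≤ 1/2. For these, ψ(b_j) ≥ ψ(m) = Cm ≥ 4m. Also M − m = 1 − u − m ≥ 1 − 2m. Summing the first inequality of (8) and using (3), we get

$$\sum_jd_j\ \ge\ 2m\rho n+(1-2m)\rho n=\rho n.$$

*Case m < u.* Let S = {j : b_j < u}, which is nonempty. Choose j₁ with b_{j₁} = M = 1 − u. Then j₁ ∉ S, because u < 1/4.

By Menger's theorem, F contains λ = λ(F) edge-disjoint paths from j₁ to S, each meeting S only in its last vertex. Direct the paths away from j₁. Let v_j be the sum of (b_i−b_j)⁺ over the path edges i → j entering j. Let t_j be the number of paths ending at j. We claim that

$$d_j\ \ge\ \rho Cu+v_j-t_j\,\rho C(u-b_j)\qquad\text{for every }j.\tag{9}$$

- If j ∉ S, then t_j = 0 and u ≤ b_j ≤ 1 − u. So ψ(b_j) ≥ Cu, and the first inequality of (8) gives (9).
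- If j ∈ S and t_j = 0, then v_j = 0, and (9) is the second inequality of (8).
- If j ∈ S and t_j ≥ 1, then ψ(b_j) = Cb_j. The first inequality of (8) gives d_j ≥ ρCu + v_j − ρC(u−b_j), which implies (9).

Consider one of the paths, and let β ∈ [0,u) be the value of b_j at its last vertex. Its edges contribute at least 1 − u − β to Σv_j. So its net contribution to the last two terms of (9), summed over j, is at least

$$(1-u-\beta)-\rho C(u-\beta).$$

This expression is affine in β. It equals 1 − (1+ρC)u at β = 0 and 1 − 2u at β = u. Both values are at least 1 − Cu, since C(1−ρ) ≥ 1 and C ≥ 4. Summing (9) therefore gives

$$\sum_jd_j\ \ge\ \rho Cun+\lambda(1-Cu)\ \ge\ \rho n.$$

Both cases contradict (7). ∎

## 5. Proof of Theorem 4

We choose a divisor in the linear system from which no small set can fire. Extremal choices of this kind also underlie the bounds of [DG] and [HJJS].

Write V = V(G), and let G′ be a subdivision of G. In this section Δ is the Laplacian of G′. Suppose that an effective divisor D₀ on G′ has degree less than ρN and covers every vertex. Put

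$$R=\{f:V(G')\to\mathbb Z\ :\ D_0-\Delta f\ge0\}.$$

**Step 1: each f ∈ R is constant on most of V.** For t ∈ ℤ, let A = {f ≥ t}. Then

$$|\partial_G(A\cap V)|\le|\partial_{G'}A|\le\sum_{x\in A}\Delta f(x)\le\deg D_0<\rho N.$$

By Lemma 5, |A ∩ V| is less than N/4 or greater than 3N/4. Let μ(f) be the largest t for which it is greater than 3N/4.

Fewer than N/4 vertices of V have f > μ(f), and fewer than N/4 have f < μ(f). So f takes the value μ(f) on more than N/2 vertices of V, and takes any other value on fewer than N/4.

**Step 2: choose a central divisor.** The set R₀ = {f ∈ R : μ(f) = 0} contains 0. It is finite, because there are finitely many effective divisors of a given degree and Δf determines f up to a constant.

Choose f ∈ R₀ maximizing Σ_{x∈V(G′)} f(x), and put D = D₀ − Δf. Let X be the set of edges of G that have a chip of D at an interior subdivision vertex. The configuration (D|_V, X) has weight less than ρN. Let q be the vertex given by Lemma 6.

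**Step 3: find a small set that can fire.** Since D covers q, there is a function f₁ such that D − Δf₁ is effective and contains q. Let A be the nonempty set on which f₁ is maximal.

We have Δf₁ ≥ 0 on A, while Δf₁(q) < 0 because D(q) = 0. So q ∉ A. For x ∈ A,

$$D(x)\ \ge\ \Delta f_1(x)\ \ge\ \#\{\text{edges of }G'\text{ from }x\text{ to }V(G')\setminus A\}.\tag{10}$$

Hence D − Δ1_A is effective, that is, f + 1_A ∈ R.

We claim that B = V ∖ A is closed. Let e ∉ X be an edge of G from x ∈ V ∩ A to B, and follow the corresponding path in G′ from x. By (10), the vertex from which this path first leaves A carries a chip. As e ∉ X, that vertex is x. By (10) again, there are at most D(x) such edges e, which proves the claim.

Since q ∈ B, Lemma 6 gives |B| > N/2. Since |∂B| < ρN, Lemma 5 then gives |A ∩ V| < N/4.

**Step 4: conclude.** The function f + 1_A vanishes on more than N/2 − N/4 = N/4 vertices of V. By Step 1, it lies in R₀. Its sum is larger than that of f, a contradiction. ∎

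This completes the proofs of Theorem 1 and Corollary 2.

## 6. Proof of Theorem 3

In [BN], a divisor of positive rank is obtained as a fibre of a non-degenerate harmonic morphism to a tree. A tree also appears here, formed by the components of the superlevel sets of a function. We find the function by optimizing an energy. Energy methods for chip-firing appear in [BS]; our energy has an extra term that counts components.

**Proposition 7.** *Let G = G₁ ∪ G₂, where G₁ and G₂ are edge-disjoint subgraphs, not necessarily connected, and W = V(G₁) ∩ V(G₂) is nonempty. Put I_i = V(G_i) ∖ W and γ_i = |E(G_i)| − |I_i|. Then*

$$\operatorname{gon}(G)\le\max(\gamma_1,\gamma_2)+|W|.$$

Write H[h ≥ t] for the subgraph of H induced on {h ≥ t}.

**Lemma 8.** *Let H be a possibly disconnected graph and h : V(H) → ℤ. Let (A_t) be a decreasing sequence of vertex sets indexed by ℤ. Assume that each A_t is a union of components of H[h ≥ t], and that A_t = V(H) for all small t. Put h′(v) = max{t : v ∈ A_t}.*

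1. *If h′(v) < h(v), then Δh′(v) ≥ 0.*
2. *If h′(v) = h(v) = t, then Δh′(v) ≥ Δh(v) + c(v). Here c(v) is the number of components of H[h ≥ t+1] that are adjacent to v and not contained in A_{t+1}.*

*Proof.* In case 1, put t = h′(v). Then v lies in a component of H[h ≥ t+1] outside A_{t+1}. So v has no neighbour in A_{t+1}, and h′ ≤ t on all its neighbours.

In case 2, note that h′ ≤ h everywhere. Each component counted by c(v) contains a neighbour y of v with h′(y) ≤ t ≤ h(y) − 1. ∎

*Proof of Proposition 7.* Let Δ_i be the Laplacian of G_i, with its values extended by zero to the rest of G.

**The energy.** For h : V(G_i) → ℤ, a *basin of level t* is a component of G_i[h ≥ t] that is disjoint from W. Let Λ_i(h) be the number of basins, summed over all t ∈ ℤ. Every component of G_i meets W, so Λ_i(h) ≤ |V(G)|(max h − min h). Define the integer

$$J_i(h)=\sum_{xy\in E(G_i)}\frac{h(x)+h(y)-(h(x)-h(y))^2}{2}-\sum_{v\in I_i}h(v)+\Lambda_i(h).$$

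Adding the constant 1 to h increases J_i by γ_i.

Fix w₀ ∈ W. Among the functions f : V(G) → ℤ with f(w₀) = 0, maximize

$$\Phi(f)=J_1(f|_{G_1})+J_2(-f|_{G_2}).$$

The quadratic part is negative definite and the other terms grow at most linearly. So the set of maximizers is finite and nonempty. Choose a maximizer f for which Σ_{I₁}f − Σ_{I₂}f is largest. Put h₁ = f|_{G₁} and h₂ = −f|_{G₂}.

For v ∈ V(G_i), let k_i(v) be the number of basins of h_i of level h_i(v)+1 adjacent to v, and put

$$r_i(v)=\Delta_ih_i(v)+k_i(v).$$

For v ∈ I_i, put ε_i(v) = 1 if every component of G_i[h_i ≥ h_i(v)+1] adjacent to v is a basin. This includes the case where there are no such components. Otherwise put ε_i(v) = 0.

**Optimality at interior vertices.** Raise h_i by 1 at a vertex v ∈ I_i. The three terms of J_i change by −Δ_ih_i(v), by −1, and by ε_i(v) − k_i(v). By the choice of f, the total change is at most −1. Hence

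$$r_i(v)\ge\varepsilon_i(v)\qquad(v\in I_i).\tag{11}$$

**Optimality along W.** Raise h_i by 1 on a set U ⊆ W. The edge sum changes by −Σ_{w∈U}Δ_ih_i(w) plus the number of edges of G_i inside U. At most Σ_{w∈U}k_i(w) basins are lost. Thus

$$J_i(h_i+1_U)-J_i(h_i)\ge-\sum_{w\in U}r_i(w).$$

Take U = {w ∈ W : r₁(w) ≤ r₂(w)} and f′ = f + 1_{U∪I₂}. Then f′|_{G₁} = h₁ + 1_U and −f′|_{G₂} = h₂ + 1_{W∖U} − 1. With a = −Σ_{w∈W} min(r₁(w), r₂(w)), we obtain

$$\Phi(f')-\Phi(f)\ge a-\gamma_2,\qquad \Phi(f'-1)-\Phi(f)\ge a-\gamma_1.$$

One of f′ and f′ − 1 vanishes at w₀, so a ≤ max(γ₁,γ₂). Define a divisor Z supported on W by

$$Z(w)=1-\min(r_1(w),r_2(w)).$$

Then deg Z ≤ max(γ₁,γ₂) + |W|.

**The divisor.** Apply Lemma 8 to G_i and h_i, taking A_t to be the union of the components of G_i[h_i ≥ t] that meet W. Call the resulting function h_i*. It equals h_i on W.

The lemma gives Δ_ih_i*(v) ≥ r_i(v) wherever h_i*(v) = h_i(v), and Δ_ih_i*(v) ≥ 0 elsewhere. By (11) and the definition of Z, the divisors

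$$D_i=Z+\Delta_ih_i^*$$

are effective. Both have degree deg Z. They are equivalent, since D₁ − D₂ is the Laplacian of the function equal to h₁* on G₁ and to −h₂* on G₂. By symmetry, it remains to show that D₂ covers each q ∈ V(G₁).

**Covering q.** Let h equal h₁ on G₁ and −h₂* on G₂. Then D₂ + Δh = Z + Δ₁h₁, so

$$(D_2+\Delta h)(v)\ \ge\ \begin{cases}\varepsilon_1(v)-k_1(v),&v\in I_1,\\ 1-k_1(v),&v\in W,\\ 0,&v\in I_2.\end{cases}\tag{12}$$

The basins of h₁ of level t are exactly the components of G[h ≥ t] contained in I₁. From now on, "basin" refers to these.

For t > h(q), put A_t = ∅. For t ≤ h(q), let A_t be the basin of level t containing q if there is one. Otherwise let A_t be the union of all components of G[h ≥ t] that are not basins.

This sequence is decreasing. Indeed, each component at level t+1 lies in a component at level t, and a non-basin cannot lie in a basin. Let h′ be the function given by Lemma 8. We check that D₂ + Δh′ is effective and contains q.

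If h′(v) < h(v), its value at v is nonnegative by part 1 of the lemma. If h′(v) = h(v) = t, its value is at least the bound in (12) plus c(v). The set A_{t+1} either contains no basin or is a single basin.

- For v ∈ I₂, the value is nonnegative.
- For v ∈ W, we have c(v) ≥ k₁(v) − 1, so the value is nonnegative.
- For v ∈ I₁, the vertex v is adjacent to k₁(v) basins and at least 1 − ε₁(v) other components at level t+1. Hence c(v) ≥ k₁(v) − ε₁(v), and the value is nonnegative.

Finally, h′(q) = h(q) and A_{h(q)+1} is empty. So c(q) ≥ k₁(q) if q ∈ W, and c(q) ≥ k₁(q) + 1 − ε₁(q) if q ∈ I₁. In both cases the value at q is at least 1. ∎

*Proof of Theorem 3.* Let G be a subdivision of a multigraph H of pathwidth p. By the standard normalization, H has a path decomposition Y₁,…,Y_r in which every bag has p+1 vertices and consecutive bags share p vertices. Assign each edge to a bag containing its ends.

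Sweep through the decomposition. At bag j, the first subgraph has vertex set Y₁ ∪ ⋯ ∪ Y_j and the second has vertex set Y_j ∪ ⋯ ∪ Y_r, so W = Y_j. Initially all edges belong to the second subgraph. Move the edges assigned to Y_j to the first subgraph one at a time, and then pass to the next bag.

Throughout, γ₁ + γ₂ = g + p. The value γ₁ starts at 0, ends at g + p, and changes by ±1 at each step. So at some moment max(γ₁,γ₂) = ⌈(g+p)/2⌉. Subdividing edges changes neither γ_i nor W. Proposition 7 therefore gives

$$\operatorname{gon}(G)\le\left\lceil\frac{g+p}2\right\rceil+p+1=\left\lfloor\frac{g+3+3p}{2}\right\rfloor.$$

Now suppose that G has no K_t minor and g ≥ 2. Deleting leaves changes neither genus nor gonality [BN], so assume there are none. Suppressing vertices of degree two gives a minor H of G with at most 2g − 2 vertices.

By [AST], every ν-vertex graph with no K_t minor has a set of at most t^{3/2}√ν vertices whose removal leaves components with at most 2ν/3 vertices. Applying this recursively shows that H has pathwidth O_t(√g). The first assertion now gives the second. ∎
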